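\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Sgn}{\operatorname{Sgn}}
\newcommand{\wstar}{\overset{*}{\rightharpoonup}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1.}}

\begin{document}

\title[Short proofs for the $\infty$-Bilaplacian]{Short Proofs for the First Eigenvalue of the $\infty$-Bilaplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

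\begin{abstract}
We revisit the minimisation of $\|\De u\|_{L^\infty(\Om)}/\|u\|_{L^\infty(\Om)}$ on a bounded $C^{1,1}$ domain $\Om\subseteq\R^n$, under hinged or clamped boundary conditions, and give short proofs of the two main theorems of Katzourakis and Parini. The first produces a minimiser as a limit of $L^p$ eigenfunctions, together with a system
\[
\De u_\infty\in\La_\infty\Sgn(f_\infty),\qquad \De f_\infty=\mu_\infty .
\]
We derive this system from one convolution identity and one scalar inequality, obtain a stronger mode of convergence, and correct a side assertion on the hinged case. The second is the Faber--Krahn inequality with its case of equality. We deduce it directly from the isoperimetric inequality, by a single computation that covers both boundary conditions and all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge1$ and let $\Om\subseteq\R^n$ be a bounded connected open set with $C^{1,1}$ boundary. This paper is about the least possible ratio between the supremum norms of $\De u$ and $u$, and about its approximation by $L^p$ problems. For $1<p<\infty$ set
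\[
X_p:=(W^{2,p}\cap W^{1,p}_0)(\Om)\ \ \text{(hinged case)},\qquad
X_p:=W^{2,p}_0(\Om)\ \ \text{(clamped case)},
\]
and let $X_\infty$ consist of those $u\in\bigcap_{1<p<\infty}X_p$ for which $\De u\in L^\infty(\Om)$. Writing $\|\cdot\|_p$ for the norm of $L^p(\Om)$, the first eigenvalues are
\[
\La_p=\La_p(\Om):=\inf_{u\in X_p\setminus\{0\}}\frac{\|\De u\|_p}{\|u\|_p},\qquad 1<p\le\infty .
\]
For finite $p$, the Calder\'on--Zygmund estimate and the direct method show that the infimum is positive and attained. Let $u_p$ be any minimiser with $\|u_p\|_p=1$, and put
\[
f_p:=\frac{|\De u_p|^{p-2}\De u_p}{(\La_p)^p},\qquad g_p:=|u_p|^{p-2}u_p .
\]
The vanishing of the first variation of the quotient at $u_p$ gives the eigenvalue equation of the $p$-Bilaplacian, in the form
\begin{equation}\label{EL}
\De f_p=g_p\quad\text{in }\mD'(\Om).
\end{equation}

\noindent\textbf{Conventions.} \emph{A statement that names no boundary condition applies to both. Lebesgue measure is $\mL^n$ or $|\cdot|$, and $\mM(\Om)=C_0(\Om)^*$ is the space of finite signed measures. We set $\Sgn(s)=\{s/|s|\}$ for $s\ne0$ and $\Sgn(0)=[-1,1]$. When $n=1$, we read $n/(n-1)$ as $\infty$. Subsequences are not relabelled.}

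\smallskip

The two results below are due to Katzourakis and Parini \cite[Theorems 1.1 and 1.2]{KP}, apart from the refinements to the first that we point out after it.

\begin{theorem}[Existence, structure and approximation]\label{thm1}
We have $0<\La_\infty<\infty$. Every sequence of exponents $p\to\infty$ has a subsequence along which the following hold.
\begin{enumerate}
\item[(i)] $\La_p\to\La_\infty$, $u_p\to u_\infty$ in $C^1(\overline\Om)$, and $\D^2u_p\rightharpoonup\D^2u_\infty$ in $L^q(\Om,\R^{n\times n})$ for all $q\in(1,\infty)$. The limit $u_\infty\in X_\infty$ is a minimiser, with $\|u_\infty\|_\infty=1$ and $\|\De u_\infty\|_\infty=\La_\infty$.
\item[(ii)] There are $f_\infty\in L^1(\Om)\cap BV_{\loc}(\Om)$ and $\mu_\infty\in\mM(\Om)$ such that $g_p\mL^n\wstar\mu_\infty$ in $\mM(\Om)$ and $f_p\to f_\infty$ in $W^{1,q}_{\loc}(\Om)$ for all $q\in[1,\frac n{n-1})$. In particular, $f_p\to f_\infty$ in $L^q_{\loc}(\Om)$ for these $q$, and weakly* in $BV_{\loc}(\Om)$.
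\item[(iii)] The limits satisfy $\int_\Om u_\infty\,d\mu_\infty=1$ and
\begin{equation}\label{system}
\left\{
\begin{array}{ll}
\De u_\infty\in\La_\infty\Sgn(f_\infty)&\text{a.e.\ in }\Om,\\[2pt]
\De f_\infty=\mu_\infty&\text{in }\mD'(\Om).
\end{array}\right.
\end{equation}
\item[(iv)] In the hinged case, $\De u_\infty\equiv\La_\infty$ after a possible change of sign. Hence \eqref{system} also holds with the pair $(1,0)$ in place of $(f_\infty,\mu_\infty)$.
\end{enumerate}
\end{theorem}

The strong convergence of the gradients in (ii) and the identity in (iii) are not in \cite{KP}. The identity shows that $\mu_\infty\neq0$, so \eqref{system} is not satisfied vacuously. It also calls for a correction. The last sentence of \cite[Theorem 1.1]{KP} says that $f_\infty\equiv1$ and $\mu_\infty\equiv0$ in the hinged case. If these symbols denote the limits in (ii), this is false on every domain. Part (iv) is the valid form of that sentence, and it is what the argument in \cite{KP} establishes.

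The second result identifies the optimal domain.

\begin{theorem}[Faber--Krahn inequality]\label{thm2}
If $\mathrm B\subseteq\R^n$ is an open ball with $|\mathrm B|=|\Om|$, then $\La_\infty(\Om)\ge\La_\infty(\mathrm B)$. Equality holds if and only if $\Om$ is a translate of $\mathrm B$.
\end{theorem}

We close the introduction by comparing our arguments with earlier ones. The passage to the limit $p\to\infty$ in eigenvalue problems goes back to Juutinen, Lindqvist and Manfredi \cite{JLM}. Systems like \eqref{system}, with a harmonic $f_\infty$, appear in the work of Katzourakis and Moser \cite{KM}. Vectorial and higher order eigenvalue problems are treated in \cite{CK,ChK}. Carano and Carbotti \cite{CC} prove a fractional counterpart of Theorem \ref{thm1}, including the nontriviality of the limit measure.

The work in Theorem \ref{thm1} lies in parts (ii) and (iii). In \cite{KP}, compactness of $f_p$ is obtained from a harmonic decomposition, an estimate on translations, the Sobolev inequality in $BV$, and the theorems of Fr\'echet--Kolmogorov and Vitali. The inclusion then needs pointwise convergence, equi-integrability and Vitali's theorem again. We replace the first chain by the identity \eqref{conv}, which turns weak* convergence directly into strong convergence, and the second by the inequality \eqref{young}. Both devices are classical: the first is a cut-off fundamental solution (see \cite[Chapter IV]{H}), and the second is Young's inequality. For (i) and (iv) we only condense the arguments of \cite{KP}.

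We know of two earlier proofs of the clamped case of Theorem \ref{thm2}. The one in \cite{KP} combines the Green function, the bathtub principle, Talenti's comparison theorem, a family of explicit radial solutions and a rigidity theorem of Kesavan. Bucur and Laugesen \cite{BL2} prove a considerably more general result, for all bounded open sets and a range of exponents. They reduce to smooth trial functions and apply their paired comparison theorem \cite{BL1}. That theorem rests on Talenti's theorem for signed rearrangements, and its equality case on the Brothers--Ziemer theorem.

Our proof uses no rearrangement, comparison theorem or auxiliary boundary value problem. It runs the level set computation of Maz'ya \cite{Mz} and Talenti \cite{T1} on $u$ itself. If $u$ is clamped and $|\De u|\le1$, the flux of $\D u$ through a level set is bounded by the volume on \emph{either} side of it, because $\int_\Om\De u=0$. This mean value condition is also central to \cite{T2,KP,BL1}, and our bound on $\|u\|_\infty$ could be deduced from the nodal estimate of \cite{BL1}. The gain from using the two-sided flux bound at the outset is that it does not depend on $u$ and is attained by one radial function. Equality then forces $\Om$ itself to be an isoperimetric set.

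The textbook facts that we quote are stated as (A)--(D) in Section \ref{app2}.

\section{Existence, structure and approximation of the $\infty$-eigenfunctions}

Fix a sequence of exponents $p\to\infty$. We first construct the minimiser.

\begin{lemma}\label{lem1}
We have $0<\La_\infty<\infty$, and part \textup{(i)} of Theorem \ref{thm1} holds along a subsequence.
\end{lemma}

\pf{Lemma \ref{lem1}} The eigenvalue is finite because $C_c^\infty(\Om)\subseteq X_\infty$, and positive because (A), with $q>n$, gives $\|v\|_\infty\le C\|\De v\|_\infty$ on $X_\infty$. For each nonzero $v\in X_\infty$ we have $\La_p\le\|\De v\|_p/\|v\|_p\to\|\De v\|_\infty/\|v\|_\infty$, so $\limsup\La_p\le\La_\infty$. By H\"older's inequality,
\begin{equation}\label{holder}
\|\De u_p\|_q\le|\Om|^{\frac1q-\frac1p}\La_p,\qquad 1<q\le p .
\end{equation}
By (A), the sequence $(u_p)_{p\ge q}$ is therefore bounded in $X_q$ for each $q\in(1,\infty)$, and a subsequence converges in $C^1(\overline\Om)$ to some $u_\infty$. This subsequence converges weakly in every $X_q$, since these spaces are reflexive and $u_\infty$ is the only possible limit. Next,
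\[
\big|\|u_\infty\|_p-1\big|\le\|u_\infty-u_p\|_p\le|\Om|^{\frac1p}\|u_\infty-u_p\|_\infty\to0,
\]
so $\|u_\infty\|_\infty=1$. Let $p\to\infty$ in \eqref{holder}, using weak lower semicontinuity, and then let $q\to\infty$. This gives $\|\De u_\infty\|_\infty\le\liminf\La_p$. Hence $u_\infty\in X_\infty$ and
\[
\La_\infty\le\|\De u_\infty\|_\infty\le\liminf\La_p\le\limsup\La_p\le\La_\infty .
\]
Equality holds throughout, which proves the lemma. \qed

\medskip

We now pass to the limit in the equation.

\begin{lemma}\label{lem2}
Parts \textup{(ii)} and \textup{(iii)} of Theorem \ref{thm1} hold along a further subsequence.
\end{lemma}

\pf{Lemma \ref{lem2}} H\"older's inequality gives $\|g_p\|_1\le|\Om|^{1/p}$ and $\|f_p\|_1\le|\Om|^{1/p}/\La_p$. In view of \eqref{EL}, Lemma \ref{compact} below yields (ii) and the equation $\De f_\infty=\mu_\infty$. Since $u_p\to u_\infty$ uniformly and $u_\infty\in C_0(\Om)$, the identity $\int_\Om u_pg_p=1$ becomes $\int_\Om u_\infty\,d\mu_\infty=1$.

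For the inclusion, apply Young's inequality $s^{p-1}\le s^p+\frac1p$ to $s=|\De u_p|/\La_p$:
\begin{equation}\label{young}
\La_p|f_p|\le f_p\,\De u_p+\frac1p\qquad\text{a.e.\ in }\Om .
\end{equation}
Fix a compact set $K\subseteq\Om$ and $q\in(1,\frac n{n-1})$. On $K$, the functions $f_p$ converge strongly in $L^q$ and $\De u_p$ converge weakly in $L^{q/(q-1)}$. Integrating \eqref{young} and letting $p\to\infty$, we obtain
\[
\int_K\big(\La_\infty|f_\infty|-f_\infty\De u_\infty\big)\le0 .
\]
The integrand is nonnegative because $|\De u_\infty|\le\La_\infty$, so it vanishes a.e. Thus $\De u_\infty=\La_\infty f_\infty/|f_\infty|$ a.e.\ where $f_\infty\ne0$, and $|\De u_\infty|\le\La_\infty$ a.e.\ elsewhere. \qed

\medskip

It remains to identify the hinged minimisers.

\begin{proposition}\label{hinged}
In the hinged case, let $w\in X_\infty$ be the solution of $-\De w=1$ given by \textup{(A)}. Then every minimiser $u$ with $\|u\|_\infty=1$ equals $\pm\La_\infty w$.
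\end{proposition}

\pf{Proposition \ref{hinged}} After a change of sign, $u(x_0)=-1$ at some $x_0\in\Om$. The function $z:=u+\La_\infty w$ vanishes on $\partial\Om$ and satisfies $\De z=\De u-\La_\infty\le0$. Testing the quotient with $w$ gives $\La_\infty\|w\|_\infty\le1$, so $z(x_0)\le0$. Hence $z$ attains its minimum inside $\Om$, and $z\equiv0$ by (B). \qed

\pf{Theorem \ref{thm1}} Lemmas \ref{lem1} and \ref{lem2} give (i)--(iii), and Proposition \ref{hinged} gives (iv). \qed

\section{The Faber--Krahn inequality and the eigenvalues of the ball}

Let $V:=|\Om|$ and let $\omega_n$ be the volume of the unit ball. For $0\le s\le V$ define
\[
I(s):=n\omega_n^{1/n}s^{1-1/n},\qquad
\kappa(s):=
\begin{cases}
s&\text{(hinged case)},\\
\min\{s,V-s\}&\text{(clamped case)},
\end{cases}
\]
and
\[
F(s):=\int_s^V\frac{\kappa(\sigma)}{I(\sigma)^2}\,d\sigma .
\]
The integrand is positive and continuous on $(0,V)$, and is $O(\sigma^{2/n-1})$. So $F$ is finite and strictly decreasing on $[0,V]$, is $C^1$ on $(0,V)$, and vanishes only at $V$.

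\begin{proposition}\label{bound}
If $u\in X_\infty$ and $\|\De u\|_\infty\le1$, then $\|u\|_\infty\le F(0)$. If equality holds, then $\Om$ is a ball.
\end{proposition}

\pf{Proposition \ref{bound}} We may assume that $M:=\max u=\|u\|_\infty>0$. For $t\ge0$ put
\[
m(t):=|\{u>t\}|,\qquad P(t):=\Per(\{u>t\}).
\]
Then $0<m(t)<V$ for $0<t<M$, and $P$ is integrable by (C) applied to $u^+$. Fix $t\in(0,M)$ and $h>0$. The truncation $v:=\min\{(u-t)^+,h\}$ is Lipschitz and has compact support in $\Om$, so
\[
\int_\Om|\D v|^2=\int_\Om\D u\cdot\D v=-\int_\Om v\,\De u\le h\,m(t).
\]
In the clamped case $\int_\Om\De u=0$, by density of $C_c^\infty(\Om)$ in $X_2$. In that case we also have
\[
\int_\Om|\D v|^2=\int_\Om(h-v)\,\De u\le h\,\big(V-m(t+h)\big).
\]
Since $\D v=0$ a.e.\ outside $\{t<u<t+h\}$, (C) and the Cauchy--Schwarz inequality give
\[
\bigg(\frac1h\int_t^{t+h}P\bigg)^2=\bigg(\frac1h\int_\Om|\D v|\bigg)^2\le\frac{m(t)-m(t+h)}h\cdot\frac1h\int_\Om|\D v|^2 .
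\]
Let $h\to0$ at a Lebesgue point of $P$ where the monotone function $m$ is differentiable. For either boundary condition we get $P^2\le-m'\,\kappa(m)$ a.e.\ in $(0,M)$. Together with (D), this says that
\[
1\le\frac{P^2}{I(m)^2}\le(F\circ m)'\qquad\text{a.e.\ in }(0,M).
\]
The function $F\circ m$ is nondecreasing, so the integral of its derivative is at most its increment. As $m(M)=0$, we conclude that
\begin{equation}\label{chain}
M\le\int_0^M\frac{P^2}{I(m)^2}\,dt\le F(0)-F(m(0))\le F(0).
\end{equation}

If $M=F(0)$, then \eqref{chain} forces $m(0)=V$ and $P=I(m)$ a.e. Choose $t_j\downarrow0$ with $P(t_j)=I(m(t_j))$. The sets $\{u>t_j\}$ converge to $\Om$ in measure, so
\[
\Per(\Om)\le\liminf_{j\to\infty}P(t_j)=I(V).
\]
By (D), $\Om$ differs from an open ball by a null set. Each of these two open sets therefore lies in the closure of the other. Both are the interiors of their closures, so they coincide. \qed

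\medskip

The function $F$ also supplies the eigenfunction of the ball.

\begin{lemma}\label{ball}
If $\mathrm B$ is a ball of volume $V$, then $\La_\infty(\mathrm B)=1/F(0)$.
\end{lemma}

\pf{Lemma \ref{ball}} Let $\mathrm B$ have centre $0$ and radius $R$, and set $U(x):=F(\omega_n|x|^n)$. Then $U(0)=F(0)$ and $U=0$ on $\partial\mathrm B$. Since $I(\omega_nr^n)=n\omega_nr^{n-1}$,
\begin{equation}\label{grad}
\D U=-\frac xn\ \ \text{(hinged)},\qquad
\D U=-\frac xn\,\min\Big\{1,\frac{R^n}{|x|^n}-1\Big\}\ \ \text{(clamped)}.
\end{equation}
Both fields are Lipschitz on $\overline{\mathrm B}$, and the second vanishes on $\partial\mathrm B$, so $U$ is admissible. As $x/|x|^n$ is divergence free away from the origin, $|\De U|=1$ a.e. Hence $\La_\infty(\mathrm B)\le1/F(0)$. The opposite inequality is Proposition \ref{bound}. \qed

\pf{Theorem \ref{thm2}} By Proposition \ref{bound} and Lemma \ref{ball}, $\La_\infty(\Om)\ge1/F(0)=\La_\infty(\mathrm B)$. If equality holds, take $u_\infty$ from Lemma \ref{lem1}. Then $u_\infty/\La_\infty(\Om)$ gives equality in Proposition \ref{bound}, so $\Om$ is a ball. The converse follows from translation invariance. \qed

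\begin{remark}
Integrating \eqref{grad} along a radius gives $\La_\infty(\mathrm B)=2n/R^2$ in the hinged case. In the clamped case it gives
\[
\La_\infty(\mathrm B)=\frac{2(n-2)}{(2^{1-2/n}-1)R^2}\quad(n\ne2),\qquad
\La_\infty(\mathrm B)=\frac4{R^2\ln2}\quad(n=2).
\]
These are the values in \cite{KP}, except that the planar constant $4/\ln2$ is printed there as its reciprocal.
\end{remark}

\section{Appendix: Compactness for the Poisson equation with $L^1$ bounds}

Here we prove the compactness statement used in Lemma \ref{lem2}.

\begin{lemma}\label{compact}
Let $(f_j)$ and $(g_j)$ be bounded in $L^1(\Om)$, with $\De f_j=g_j$ in $\mD'(\Om)$. Then there are $f\in L^1(\Om)$ and $\mu\in\mM(\Om)$ with $\De f=\mu$ such that, along a subsequence, $g_j\mL^n\wstar\mu$ in $\mM(\Om)$ and $f_j\to f$ in $W^{1,q}_{\loc}(\Om)$ for all $q\in[1,\frac n{n-1})$.
\end{lemma}

\pf{Lemma \ref{compact}} Extend $f_j$ and $g_j$ by zero, and pass to a subsequence along which $f_j\mL^n$ and $g_j\mL^n$ converge weakly* in $C(\overline\Om)^*$. Let $\mu$ be the restriction to $\Om$ of the second limit.

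For every $k\in L^q(\R^n)$ with $1\le q<\infty$, the sequences $k*f_j$ and $k*g_j$ converge in $L^q(\R^n)$. Indeed, if $k\in C_c(\R^n)$ they converge pointwise, are uniformly bounded, and vanish outside a fixed ball. The general case follows by density and the bound $\|k*\phi\|_{L^q}\le\|k\|_{L^q}\|\phi\|_{L^1}$. Applying this to $k$ and $\D k$ gives the same statement with $W^{1,q}$ in place of $L^q$.

Let $\Phi$ be the standard fundamental solution, $\De\Phi=\delta_0$. Given $r>0$, choose $\chi\in C_c^\infty(\{|x|<r\})$ equal to $1$ near the origin, and set
\[
\Gamma:=\chi\Phi,\qquad\rho:=\delta_0-\De\Gamma .
\]
Then $\rho\in C_c^\infty(\R^n)$, and $\Gamma\in W^{1,q}(\R^n)$ for $1\le q<\frac n{n-1}$ because $|\D\Phi|=c_n|x|^{1-n}$. On $\R^n$ we have $f_j=\rho*f_j+\Gamma*\De f_j$. The distribution $\De f_j-g_j$ is supported in $\partial\Om$, and so
\begin{equation}\label{conv}
f_j=\rho*f_j+\Gamma*g_j\qquad\text{on }\{x\in\Om:\operatorname{dist}(x,\partial\Om)>r\}.
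\end{equation}
The right-hand side converges in $W^{1,q}(\R^n)$. Since $r$ is arbitrary, $f_j$ converges in $W^{1,q}_{\loc}(\Om)$ to some $f$. Fatou's lemma gives $f\in L^1(\Om)$, and the equation passes to the limit in $\mD'(\Om)$. \qed

\section{Appendix: Classical facts used in the proofs}\label{app2}

All four statements are elementary when $n=1$.

\medskip\noindent\textbf{(A) $L^q$ theory} \cite[Theorems 7.26 and 9.15, Lemma 9.17]{GT}. For $1<q<\infty$, the Laplacian is an isomorphism from $(W^{2,q}\cap W^{1,q}_0)(\Om)$ onto $L^q(\Om)$. In particular, $\|u\|_{W^{2,q}(\Om)}\le C(q,\Om)\|\De u\|_q$ on $X_q$. The space $W^{2,q}(\Om)$ embeds compactly in $L^q(\Om)$, and in $C^1(\overline\Om)$ if $q>n$.

\medskip\noindent\textbf{(B) Strong maximum principle} \cite[Theorem 9.6]{GT}. If $z\in W^{2,n}_{\loc}(\Om)$ satisfies $\De z\le0$ a.e.\ and attains its minimum in $\Om$, then $z$ is constant.

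\medskip\noindent\textbf{(C) Coarea formula} \cite[Chapter 13]{Mag}. Let $\Per$ denote the distributional perimeter in $\R^n$. If $v\ge0$ is Lipschitz with compact support, then $\int_{\R^n}|\D v|=\int_0^\infty\Per(\{v>s\})\,ds$.

\medskip\noindent\textbf{(D) Isoperimetric inequality} \cite[Chapters 12 and 14]{Mag}. If $0<|E|<\infty$, then $\Per(E)\ge n\omega_n^{1/n}|E|^{1-1/n}$, with equality only if $E$ is a ball up to a null set. The perimeter is lower semicontinuous under convergence of sets in measure.

\end{document}
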